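\documentclass[aps,11pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathfrak{pp}}
\newcommand{\kp}{\mathfrak{kp}}
\newcommand{\scri}{\mathscr{I}}

\begin{document}

\title{Almost complete conversion of gravitational into electromagnetic waves without background fields, and the maximal amplification factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the net conversion between past and future null infinity in the cylindrically symmetric Einstein-Maxwell system. Regular solutions are given in closed form whose incident electromagnetic C-energy is arbitrarily small and whose outgoing radiation is electromagnetic up to an arbitrarily small fraction. We then show that the largest amplification factor among all regular waves of C-energy at most $E$ lies, for large $E$, between two exponentials of $\sqrt E$. For a weak electromagnetic wave crossing an Einstein-Rosen wave we determine the exponent: the largest factor is $\exp[(\sqrt{32G/\pi}+o(1))\sqrt E\,]$, where $G$ is Catalan's constant.
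\end{abstract}

\maketitle

Now that gravitational waves are observed routinely, it is natural to ask how much of their energy can be handed over to other fields where gravity is strong. The simplest system in which to ask this is the Einstein-Maxwell system. In linear theory the two kinds of waves mix only in an electromagnetic background, such as a magnetic field or the field of a charged black hole~\cite{linear}. Without a background, conversion is a nonlinear effect. It has been studied with exact colliding waves~\cite{Alekseev}, and numerically in cylindrical symmetry~\cite{Barreto}, where it is a relative of the gravitational Faraday rotation~\cite{PSS}.

Mishima and Tomizawa~\cite{MT22} found regular cylindrical solutions in which the electromagnetic part of the C-energy grows by a large factor, and they expected this factor to be unbounded. The growth is counted, however, from the moment at which the pulse is concentrated on the axis. In a second paper~\cite{MT24} they showed that these solutions give no net conversion between the incident and the reflected wave. With a solitonic seed they did obtain a net effect, the electromagnetic amplification factor ranging from about $0.4$ to about $2.4$. These are the best values known to us. Two questions therefore remain: whether the net conversion can be nearly complete, and how large the amplification can be at a given energy. We first construct exact solutions which answer the first question affirmatively, Eq.~(\ref{eq:I}). We then give a bound valid for all regular waves, Eq.~(\ref{eq:II}), and the growth law of the maximal amplification, Eq.~(\ref{eq:III}). The longer derivations are in the appendices.

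\medskip
We use the line element and gauge potential
\begin{align}
ds^2&=e^{2\psi}(dz-\omega\, d\phi)^2+\rho^2e^{-2\psi}d\phi^2+e^{2(\gamma-\psi)}(-dt^2+d\rho^2),\\
{\bf A}&=A_\phi d\phi+A_zdz,
\end{align}
where all functions depend on $u=t-\rho$ and $v=t+\rho$. Let $\Phi$ and $\chi$ be the twist and magnetic potentials of Ref.~\cite{MT22}, and put
\begin{equation}
F=A_z+i\chi,\qquad {\cal E}=e^{2\psi}+|F|^2-i\Phi,\qquad
Z=(\xi,\eta)=\Bigl(\frac{{\cal E}-1}{{\cal E}+1},\frac{2F}{{\cal E}+1}\Bigr).
\end{equation}
The Ernst equations~\cite{Ernst} say that $Z$ is a wave map from the Minkowski space $M^{(1,2)}$ into the ball model of ${\rm H^2_C}=SU(2,1)/U(2)$, whose metric at the origin is $|d\xi|^2+|d\eta|^2$. The C-energy $\gamma$~\cite{Thorne} vanishes on the axis and obeys
\begin{equation}
\partial_v\gamma={\cal A}^2,\quad \partial_u\gamma=-{\cal B}^2,\qquad
{\cal A}:=\sqrt{v-u}\,|\partial_vZ|,\quad {\cal B}:=\sqrt{v-u}\,|\partial_uZ|,
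\label{eq:gamma}
\end{equation}
with norms taken in the target metric.

Write $\jb{s}=\sqrt{1+s^2}$. We call a solution a {\it regular wave} if $Z$ is smooth on $M^{(1,2)}$, has the falloff of the Weber-Wheeler-Bonnor (WWB) pulse~\cite{WWB},
\begin{equation}
|Z|+\jb{u}|\partial_uZ|+\jb{v}|\partial_vZ|=O\bigl(\jb{u}^{-1/2}\jb{v}^{-1/2}\bigr),
\label{eq:falloff}
\end{equation}
and has continuous amplitudes at the null infinities $\scri^\mp$,
\begin{equation}
a_-(v)=\lim_{u\to-\infty}\sqrt{v-u}\,\partial_vZ,\qquad
a_+(u)=-\lim_{v\to\infty}\sqrt{v-u}\,\partial_uZ .
\label{eq:amp}
\end{equation}
Neither the strength nor the polarization is restricted. We write $a_\pm=(a_\pm^{\rm g},a_\pm^{\rm em})$ and define
\begin{equation}
\gamma^\pm_{\rm g}=\|a^{\rm g}_\pm\|^2,\qquad \gamma^\pm_{\rm em}=\|a^{\rm em}_\pm\|^2,\qquad
E=\sup\gamma=\gamma_{\rm g}^\pm+\gamma_{\rm em}^\pm ,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. By Eq.~(\ref{eq:falloff}) and dominated convergence, $\gamma^\pm_{\rm g}$ and $\gamma^\pm_{\rm em}$ are the limits as $t\to\pm\infty$ of the gravitational and electromagnetic C-energies of Refs.~\cite{MT22,MT24}. Below, $C$ denotes absolute constants, independent of the solution.

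\medskip
To construct the solutions we take $\omega=A_\phi=0$. This is the totally real plane of ${\rm H^2_C}$ used in Ref.~\cite{MT24}, on which the field equations become
\begin{equation}
(\re X)\nabla^2X=\nabla X\cdot\nabla X,\qquad X:=e^\psi+iA_z .
\label{eq:Ernst}
\end{equation}
For a complex parameter $w$ let
\begin{equation}
r(w)=\sqrt{w-u}\,\sqrt{w-v},\qquad \lambda=\frac{r(w)}{w-u},
\end{equation}
with principal square roots throughout. As a seed we take a finite sum of WWB pulses, together with an auxiliary function $Y$:
\begin{equation}
\tau=\sum_k\frac{c_k}{r(p_k)},\qquad
Y(w)=\sum_k\frac{c_k}{r(p_k)}\,\frac{r(w)-r(p_k)}{w-p_k}.
\label{eq:seed}
\end{equation}
Here the $p_k$ are nonreal and the terms come in complex conjugate pairs. Differentiation gives $dY=\lambda\,\partial_u\tau\,du+\lambda^{-1}\partial_v\tau\,dv$, and $Y=\tau$ on the axis. If $n_\pm$ are the amplitudes~(\ref{eq:amp}) of $\tau$, the limits of $Y$ on $\scri^\mp$ are therefore
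\begin{equation}
Y_-(w;v)=\int_{-\infty}^v\frac{n_-(s)\,ds}{\sqrt{w-s}},\qquad
Y_+(w;u)=\int_u^\infty\frac{n_+(s)\,ds}{\sqrt{s-w}} .
\label{eq:Ypm}
\end{equation}

Next we choose distinct nonreal $w_1,\dots,w_N$, complex constants $d_j$ and signs $\varepsilon_j=\pm1$, the set of triples $(w_j,d_j,\varepsilon_j)$ being closed under conjugation. Put
\begin{equation}
r_j=\varepsilon_jr(w_j),\quad \zeta_j=\frac{d_je^{-\varepsilon_jY(w_j)}}{r_j},\quad
\Gamma_{jk}=\frac{r_j-r_k}{w_j-w_k}\ \ (j\ne k),\quad \Gamma_{jj}=\frac{w_j-t}{r_j}.
\end{equation}
A solution of Eq.~(\ref{eq:Ernst}) is then obtained from a linear algebraic system for $x_1,\dots,x_N$:
\begin{equation}
X=e^\tau\Bigl(1-2\sum_jx_j\Bigr),\qquad
x_j=-\frac i2\zeta_j\Bigl[1+\sum_k(\Gamma_{jk}-1)x_k\Bigr].
\label{eq:sol}
\end{equation}
This generating technique is not new. It is a cylindrical version, with complex poles, of the rank-zero Hoenselaers-Kinnersley-Xanthopoulos transformations~\cite{HKX}. In Appendix~\ref{app:A} we verify Eq.~(\ref{eq:sol}) and show that it is a regular wave in the two cases needed here: (a) $N=2$, $w_{1,2}=\pm i$, $\varepsilon_j=1$, with arbitrary $d_1=d$; and (b) any $N$, with sufficiently small $d_j$.

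In case (a) the amplitudes take a simple form, also derived in Appendix~\ref{app:A}. Let $q=\sqrt{i-v}$ on $\scri^-$ and $q=\sqrt{u-i}$ on $\scri^+$, and define on $\scri^\pm$
\begin{equation}
\nu=\mp\frac{d\,e^{-Y_\pm(i)}}{2q^2},\qquad
D=1+\frac{|\nu|^2}{4}\tan^2(\arg q)+i\re\nu,\qquad S_\pm=\sup_{\scri^\pm}\bigl|d\,e^{-Y_\pm(i)}\bigr| .
\label{eq:D}
\end{equation}
Then, provided $S_\pm\le3$,
\begin{equation}
\bigl|\,a^{\rm g}_\pm+ia^{\rm em}_\pm-e^{-4i\arg D}\,n_\pm\bigr|\le CS_\pm|q|^{-3},\qquad |\arg D|\le S_\pm/2 .
\label{eq:rotation}
\end{equation}
Both $a_\pm^{\rm g}$ and $a_\pm^{\rm em}$ are real here. Thus, apart from a remainder of bounded energy, the seed radiation is turned toward the electromagnetic direction through the angle $4\arg D$.

\medskip
For a large conversion we want this angle to be small everywhere on $\scri^-$, and equal to $\pi/2$ at the point of $\scri^+$ where most of the energy arrives. We use a seed $\tau=\tau_0+\tau_1$ made of a broad pulse and a narrow pulse,
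\begin{equation}
\tau_0=2\sqrt{E_0}\,\re\frac1{r(i)},\qquad
\tau_1=2\sqrt{E_1}\,\re\frac{\delta}{r(u_0+i\delta)},\qquad u_0=\frac1{\sqrt3}.
\end{equation}
Taken separately they have C-energies $E_0$ and $E_1$.

Consider first $\tau_0$ alone. Equation~(\ref{eq:seed}) gives
\begin{equation}
Y_\pm(i)=\mp\sqrt{E_0}\Bigl[\frac1{2q^2}+\frac1{\bar q(q+\bar q)}\Bigr],\qquad
\re Y_\pm(i)=\mp\frac{\sqrt{E_0}}2\sin\vartheta\,(1+\cos\vartheta),
\end{equation}
where $u=\cot\vartheta$ on $\scri^+$, $v=-\cot\vartheta$ on $\scri^-$, and $0<\vartheta<\pi$. Hence $|e^{-Y}|\le1$ on the whole of $\scri^-$, whereas on $\scri^+$ it rises to the maximum $\exp(\frac{3\sqrt3}{8}\sqrt{E_0})$ at $u=u_0$. This asymmetry drives the conversion. At $u_0$ we have $|q|^2=2/\sqrt3$ and $\arg q=-\pi/6$. We fix $d$ by requiring that $\nu(u_0)$ be the root in $(0,1)$ of
\begin{equation}
\frac{\nu}{1+\nu^2/12}=\tan\frac\pi8 .
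\end{equation}
Then
\begin{equation}
4\arg D(u_0)=\frac\pi2,\qquad S_+<3,\qquad S_-<3\exp\Bigl(-\frac{3\sqrt3}8\sqrt{E_0}\Bigr).
\label{eq:tuning}
\end{equation}

Now add $\tau_1$, keeping $d$, $E_0$ and $E_1$ fixed. Its amplitudes $n_{1\pm}$ are $\delta^{-1/2}$ times fixed integrable functions of $(s-u_0)/\delta$. By Eq.~(\ref{eq:Ypm}), its contribution to $Y_\pm(i)$ tends to zero uniformly as $\delta\to0$, so the inequalities in Eq.~(\ref{eq:tuning}) persist for small $\delta$. Since $n_{1\pm}^2$ concentrates at $u_0$, we also have $\|n_\pm\|^2\to E_0+E_1$ and $\|\cos(4\arg D)\,n_{1+}\|\to0$. We take the imaginary part of Eq.~(\ref{eq:rotation}) on $\scri^-$ and the real part on $\scri^+$, and arrive at the first result. {\it For any $E_0,E_1>0$ and sufficiently small $\delta$, the solution is a regular wave with $|\sqrt E-\sqrt{E_0+E_1}|\le C$ and}
\begin{equation}
\gamma^-_{\rm em}\le C(1+E)\exp\Bigl(-\frac{3\sqrt3}4\sqrt{E_0}\Bigr),\qquad
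\gamma^+_{\rm g}\le\bigl(\sqrt{E_0}+C\bigr)^2 .
\label{eq:I}
\end{equation}

For example, let $E_0=\sqrt{E_1}\to\infty$. The incident electromagnetic energy then tends to zero, while the electromagnetic fraction of the outgoing energy is $1-O(E^{-1/2})$. If instead $E_0/E_1$ is held fixed, any prescribed fraction less than one is converted, starting from an electromagnetic energy that is exponentially small in $\sqrt E$. The time reversed solutions convert electromagnetic into gravitational waves with the same efficiency.

\medskip
Let us now ask whether other solutions could do much better. A rotation of the phase of $\eta$ alone, or of $\xi$ alone, is a symmetry of the field equations. In Appendix~\ref{app:B} we combine this symmetry with the integrability of the system to express $a_+^{\rm em}$ as an integral transform of $a_-^{\rm em}$, and likewise for $a^{\rm g}_\pm$. In Appendix~\ref{app:C} we estimate the transform in terms of the C-energy alone. The outcome is the second result. {\it Every regular wave, with all four polarizations allowed, satisfies}
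\begin{equation}
\|a^I_+-Ha^I_-\|\le CEe^{C\sqrt E}\,\|a^I_-\|,\qquad
\gamma^\pm_I\le\bigl(1+CEe^{C\sqrt E}\bigr)^2\gamma^\mp_I\qquad(I={\rm g},{\rm em}).
\label{eq:II}
\end{equation}
Here $Ha(u)=\pi^{-1}\,{\rm p.v.}\!\int a(v)\,dv/(u-v)$ is the Hilbert transform, which preserves the norm and describes the reflection of a linear wave at the axis. So the amplification factor is $1+O(E)$ at small energy. At large energy, a fixed fraction cannot be converted unless $\gamma^-_{\rm em}\ge e^{-C\sqrt E}$. The solutions above attain this order of the exponent.

The coefficient of $\sqrt E$ can also be found when the electromagnetic wave is weak and the gravitational wave is linearly polarized. Let $\Lambda(E)$ be the supremum of $\gamma^+_{\rm em}/\gamma^-_{\rm em}$ over regular waves with C-energy at most $E$ and $\gamma^-_{\rm em}>0$. Let $\Lambda_{\rm ER}(E)$ be the same supremum over regular test Maxwell fields on regular Einstein-Rosen waves of C-energy at most $E$. The kernel of the integral transform is then elementary, and maximizing it is a problem of two-dimensional electrostatics. In Appendix~\ref{app:D} we solve this problem and show that the exact solutions of case (b) approach the optimal exponent. Together with Eq.~(\ref{eq:II}), this gives the third result:
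\begin{equation}
\lim_{E\to\infty}\frac{\ln\Lambda_{\rm ER}(E)}{\sqrt E}=\sqrt{\frac{32\,G}{\pi}}
\le\liminf_{E\to\infty}\frac{\ln\Lambda(E)}{\sqrt E}
\le\limsup_{E\to\infty}\frac{\ln\Lambda(E)}{\sqrt E}<\infty .
\label{eq:III}
\end{equation}
Here $G=0.9159\ldots$ is Catalan's constant, so that $\sqrt{32G/\pi}\approx3.05$.

\medskip
In summary, the limits $0.4$ and $2.4$ of Ref.~\cite{MT24} are features of one family of solutions. In the full theory the net amplification is unbounded and the conversion can be as nearly complete as we wish. The logarithm of the largest amplification factor grows as the square root of the C-energy.

We close with two comments. First, we have not determined whether a cross polarized gravitational wave, or the back reaction of the Maxwell field, can raise the coefficient in Eq.~(\ref{eq:III}). For $\Lambda(E)$ we have established the order $\sqrt E$ and a lower bound on the coefficient. Second, the deficit angle at spatial infinity is $2\pi(1-e^{-E})$, so the spacetimes with very large amplification are regular but far from flat. Equation~(\ref{eq:II}) shows that this cannot be avoided: unbounded amplification forces the deficit angle to approach $2\pi$. As noted in Ref.~\cite{MT22}, a source of finite length with such an energy per unit length may form a black hole, and our results do not address that situation.

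\appendix

\section{Properties of the exact solutions}\label{app:A}

{\it Field equation.} We use the standard uniqueness argument for rational solutions of a linear system, here of Neugebauer's type~\cite{Neugebauer}. For $u<v$ the curve $r^2=(w-u)(w-v)$ is a sphere, with two points $\infty^\pm$ at which $r/w\to\pm1$. For $P=(w,r)$ put $P^*=(w,-r)$ and $\bar P=(\bar w,\bar r)$. Let $P_j=(w_j,r_j)$, and extend $Y$ to the second sheet by $Y(P^*)=-Y(P)$. Define
\begin{equation}
g_+(P)=1+\sum_kx_k\Bigl(\frac{r-r_k}{w-w_k}-1\Bigr),\qquad g_-(P)=\overline{g_+(\bar P)},\qquad
\varphi_\pm=e^{(\tau-Y)/2}g_\pm .
\end{equation}
The function $g_+$ is the general rational function with at most simple poles at the $P_j^*$ and with $g_+(\infty^+)=1$. The linear system~(\ref{eq:sol}) is equivalent to
\begin{equation}
\operatorname*{Res}_{P_j^*}\varphi_\pm\,dw=\pm id_j\,\varphi_\pm(P_j),
\label{eq:res}
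\end{equation}
and we have $\varphi_\pm(\infty^+)=1$, $\varphi_+(\infty^-)=X$, $\varphi_-(\infty^-)=\bar X$.

The combination $g_+(P)g_-(P^*)+g_+(P^*)g_-(P)$ is rational in $w$. Its residues cancel by Eq.~(\ref{eq:res}), so it is constant. Over the interval $u\le w\le v$ we have $P^*=\bar P$, and therefore
\begin{equation}
|g_+(P)|^2+|g_+(P^*)|^2=2e^{-\tau}\re X .
\label{eq:wronski}
\end{equation}
It follows that $\re X>0$, and that $|g_+|^2=e^{-\tau}\re X\neq0$ at the branch points $w=u,v$. For a solution of Eq.~(\ref{eq:res}) with $g_+(\infty^+)=0$, the same argument gives zero on the right side of Eq.~(\ref{eq:wronski}), so that solution vanishes identically. Thus the system~(\ref{eq:sol}) is uniquely solvable.

Both $\partial_u\varphi_+$ (taken at fixed $w$) and $\lambda\varphi_-$ obey Eq.~(\ref{eq:res}) with the upper sign. After division by $e^{(\tau-Y)/2}$ both are rational, with at most one additional simple pole, at $w=u$. We cancel this pole by a linear combination, and cancel the value at $\infty^+$ by a multiple of $\varphi_+$. By uniqueness the result is zero. The same applies to $\partial_v\varphi_+$, and evaluation at $\infty^\pm$ fixes the coefficients:
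\begin{equation}
\partial_u\varphi_+=\frac{\partial_uX}{2\re X}(\varphi_+-\lambda\varphi_-),\qquad
\partial_v\varphi_+=\frac{\partial_vX}{2\re X}(\varphi_+-\lambda^{-1}\varphi_-).
\label{eq:linsys}
\end{equation}
The equations for $\varphi_-$ follow on exchanging $\varphi_+\leftrightarrow\varphi_-$ and $X\leftrightarrow\bar X$. We equate the mixed derivatives of $\varphi_+$, using
\begin{equation}
\lambda^{-1}-\lambda=\frac{v-u}r,\qquad \partial_v\lambda=\partial_u\lambda^{-1}=-\frac1{2r}.
\label{eq:lambda}
\end{equation}
The terms in $\varphi_+$ cancel. Those in $\varphi_-$ give
\[
\partial_u\partial_vX+\frac{\partial_uX-\partial_vX}{2(v-u)}=\frac{\partial_uX\,\partial_vX}{\re X},
\]
which is Eq.~(\ref{eq:Ernst}). Since $\partial_ur=-\lambda/2$, the pole of Eq.~(\ref{eq:linsys}) at $w=u$ also yields
\begin{equation}
\partial_u\psi+ie^{-\psi}\partial_uA_z=\frac1{\overline{g_+(u)}}\Bigl[g_+(u)\,\partial_u\tau+\sum_k\frac{x_k}{u-w_k}\Bigr].
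\label{eq:local}
\end{equation}
The same formula holds with $v$ in place of $u$.

{\it Regularity.} Each $|r_j|$ is comparable to $(\jb u\jb v)^{1/2}$, the $\Gamma_{jk}$ are $O(|r_j|)$, and $Y(w_j)$ is bounded. The matrix $\delta_{jk}+\frac i2\zeta_j(\Gamma_{jk}-1)$ is thus bounded, and it is smooth in $(t,\rho^2)$. In case (b) it is uniformly close to the identity. In case (a) put $y=\Gamma_{12}=\im r(i)>0$. Then $\re r(i)=-t/y$ and $\rho^2=(1+t^2/y^2)(y^2-1)$, so $y\ge1$ and
\[
|\Gamma_{11}-1|^2=(y-1)^2\,\frac{y^2+t^2}{y^4+t^2}\le(\Gamma_{12}-1)^2 .
\]
The determinant therefore has real part $1+\frac14|\zeta_1|^2[(\Gamma_{12}-1)^2-|\Gamma_{11}-1|^2]\ge1$.

In both cases the inverse matrix is bounded, so the $x_j$ are smooth and $O(\jb u^{-1/2}\jb v^{-1/2})$. On the axis, $e^{-\tau}\re X$ equals one in case (a) and is close to one in case (b). It is positive elsewhere and tends to one at infinity, so it is bounded away from zero. Equation~(\ref{eq:local}) now gives the falloff~(\ref{eq:falloff}) and the continuous limits~(\ref{eq:amp}). The metric is regular on the axis because $\gamma$ is smooth in $(t,\rho^2)$ and vanishes there.

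{\it Amplitudes in case (a).} Put $q_1=q$ and $q_2=\bar q$. On $\scri^\pm$ we have $r_j/\sqrt{v-u}\to\mp q_j$ and $\Gamma_{jk}/\sqrt{v-u}\to1/(q_j+q_k)$. The limits $\hat\zeta_j$ and $\hat x_j$ of $\sqrt{v-u}\,\zeta_j$ and $\sqrt{v-u}\,x_j$ satisfy $\hat\zeta_1=2q\nu$ and
\begin{equation}
\sum_k\Bigl[\delta_{jk}+\frac{i\hat\zeta_j}{2(q_j+q_k)}\Bigr]\hat x_k=-\frac i2\hat\zeta_j .
\label{eq:limitsys}
\end{equation}
The determinant of this system is the function $D$ of Eq.~(\ref{eq:D}). The value of $g_+$ at the branch point that stays finite tends to $1+\sum_k\hat x_k/q_k$. By the formula for a rank-one change of a determinant, this is $1/D$ times the determinant in which $(q_j+q_k)^{-1}$ is replaced by
\[
\frac1{q_j+q_k}-\frac1{q_k}=-\frac{q_j}{q_k}\,\frac1{q_j+q_k}.
\]
The latter determinant is $\bar D$. Hence Eq.~(\ref{eq:local}) becomes
\begin{equation}
a^{\rm g}_\pm+ia^{\rm em}_\pm=\Bigl(\frac{\bar D}D\Bigr)^2n_\pm-\frac{\bar D}D\sum_k\frac{\hat x_k}{q_k^2}.
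\end{equation}
Now $|q|\ge1$, $|\hat\zeta_j|\le S_\pm/|q|$, $\re D\ge1$, and $|q_j+q_k|^{-1}\le(2\re q)^{-1}=|\im q|\le|q|$. For $S_\pm\le3$, Cramer's rule in Eq.~(\ref{eq:limitsys}) gives $|\hat x_k|\le CS_\pm/|q|$. Together with $|\arg D|\le|\nu|$, this proves Eq.~(\ref{eq:rotation}).

\section{Relation between the incident and outgoing amplitudes}\label{app:B}

We now consider an arbitrary regular wave. Split $\mathfrak{su}(2,1)=\mathfrak k+\mathfrak p$ into anti-Hermitian and Hermitian matrices, and identify $\mathfrak p$ with the tangent space at $Z=0$, regarded as $\mathbb R^4$. Let $V\in\exp\mathfrak p$ carry the origin to $Z$, and write $V^{-1}dV=Q+P$ with $Q\in\mathfrak k$ and $P\in\mathfrak p$. Then $|P|=|dZ|$, and for small $Z$ we have $P\simeq dZ$ and $Q=O(|Z||dZ|)$. With $D_\mu=\partial_\mu+\ad Q_\mu$, the field equations read $D_uP_v=D_vP_u=(P_v-P_u)/[2(v-u)]$. By Eq.~(\ref{eq:lambda}), they make the well-known linear system~\cite{BZ,BM}
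\begin{equation}
d\Psi=\Psi\,(Q+\lambda P_u\,du+\lambda^{-1}P_v\,dv),\qquad \Psi=V\ \text{on the axis},
\label{eq:lax}
\end{equation}
compatible for $\im w>0$.

We integrate from the axis along $u=-L$ and along $v=L$, and let $L\to\infty$. By Eq.~(\ref{eq:falloff}) and dominated convergence, $\Psi$ tends to matrices $\Psi_-(w;v)$ and $\Psi_+(w;u)$ which satisfy
\begin{equation}
\partial_v\Psi_-=\frac{\Psi_-a_-(v)}{\sqrt{w-v}},\qquad
\partial_u\Psi_+=-\frac{\Psi_+a_+(u)}{\sqrt{u-w}},\qquad \Psi_-(w;-\infty)=\Psi_+(w;\infty)=1 .
\label{eq:scri}
\end{equation}
The two lines meet at $(-L,L)$, so that
\begin{equation}
\Psi_-(w;\infty)=\Psi_+(w;-\infty)=:T(w).
\label{eq:T}
\end{equation}
This is the conserved transition matrix known from the vacuum theory~\cite{KS,Varzugin}; see Ref.~\cite{FR} for a related description of null data.

Let $\Pi\in\mathfrak k$ generate the rotation of the phase of $\eta$ alone, or of $\xi$ alone, and put $b_\pm=[\Pi,a_\pm]$. Thus $b_\pm$ is the vector $(0,ia^{\rm em}_\pm)$, or $(ia^{\rm g}_\pm,0)$. Computing $\Pi-T\Pi T^{-1}$ from each of the two equations~(\ref{eq:scri}), we obtain the exact identity
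\begin{equation}
\int\Ad\Psi_-(w;v)\,b_-(v)\frac{dv}{\sqrt{w-v}}=\int\Ad\Psi_+(w;s)\,b_+(s)\frac{ds}{\sqrt{s-w}} .
\label{eq:id}
\end{equation}
The rest of this appendix and the next apply to any continuous $\mathfrak p$-valued $b_\pm=O(\jb s^{-3/2})$ that satisfy Eq.~(\ref{eq:id}).

To solve for $b_+$ we need two facts. First, $a_\pm=O(\jb s^{-3/2})$, so $\Psi_\pm$ extend to $\im w\ge0$, are uniformly H\"older continuous with exponent $1/2$ in both arguments, and equal $1+O(\jb w^{-1/2})$ uniformly. Second, for real $w$, transport by Eq.~(\ref{eq:scri}) over an interval not containing $w$ belongs to $SU(2,1)$ if the square root is real, and to $SU(3)$ if it is imaginary. These groups preserve $\mathfrak k+\mathfrak p$ and $\mathfrak k+i\mathfrak p$, respectively. In real bases of $\mathfrak k$ and $\mathfrak p$, the $\pp$ block of the adjoint action is therefore real in both cases, and the $\kp$ block is either real or imaginary.

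We apply $\Ad\Psi_+(w;u)^{-1}$ to Eq.~(\ref{eq:id}), take the $\mathfrak p$ component, and integrate against $dw/\sqrt{w-u}$ from $u$ to $iL$. We keep the real part and let $L\to\infty$. On the right side the kernel is
\[
\re\int_u^{iL}\frac{\Theta\,dw}{\sqrt{w-u}\sqrt{s-w}},\qquad \Theta=\Ad[\Psi_+(w;u)^{-1}\Psi_+(w;s)]_{\pp}.
\]
The part containing $\Theta-1$ converges absolutely, with at most a logarithmic singularity at $s=u$. Its contour can be turned onto the real half-line from $u$ that does not contain $s$. There the integrand is imaginary, so this part vanishes. The remaining part is elementary; it is bounded and tends to $\frac\pi2\operatorname{sgn}(s-u)$.

On the left side there appears
\begin{equation}
R(w;u,v)=\Ad[\Psi_+(w;u)^{-1}\Psi_-(w;v)].
\end{equation}
We write $R_{\pp}=1+(R_{\pp}-1)$. The first term gives $2\ln|\sqrt{iL-u}+\sqrt{iL-v}|-\ln|u-v|$, whose $L$-dependent part drops out as $L\to\infty$ in the difference between two values of $u$. Thus
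\begin{align}
\pi\int_{u_1}^{u_2}b_+\,du&=\int\Bigl[\ln\Bigl|\frac{u_2-v}{u_1-v}\Bigr|+K(u_1,v)-K(u_2,v)\Bigr]b_-(v)\,dv,
\label{eq:inv}\\
K(u,v)&=\re\int_u^{i\infty}\frac{(R_{\pp}-1)\,dw}{\sqrt{w-u}\sqrt{w-v}} .
\end{align}

For $v<w<u$ the matrix $\Psi_+^{-1}\Psi_-$ lies in $SU(2,1)$. For $u<w<v$ it lies in $SU(3)$, as one sees by inserting $TT^{-1}$ between the factors and using Eq.~(\ref{eq:T}). The integrand of $K$ is therefore imaginary between $u$ and $v$, and the contour may start anywhere on that segment. We differentiate with the starting point held fixed, and then move the contour to the vertical line
\begin{equation}
w=\frac{u+v}2+iy,\qquad y\ge0 .
\label{eq:line}
\end{equation}
For $u\ne v$ this gives
\begin{align}
K&=\re\int_0^\infty(R_{\pp}-1)\frac{dy}{|w-u|},\label{eq:K}\\
\partial_uK&=\re\int_0^\infty\Bigl[\frac{R_{\pp}-1}{2(w-u)}+\frac{\ad a_+(u)\,R_{\kp}}{\sqrt{u-w}}\Bigr]\frac{dy}{|w-u|}.
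\label{eq:dK}
\end{align}
By H\"older continuity, $K(v\pm\delta,v)=O(|\ln\delta|)$ and $K(v+\delta,v)-K(v-\delta,v)=O(\sqrt\delta\,|\ln\delta|)$. Differentiating Eq.~(\ref{eq:inv}) therefore produces no contact term. In the sense of distributions,
\begin{equation}
b_+(u)=Hb_-(u)-\frac1\pi\lim_{\delta\to0}\int_{|v-u|>\delta}\partial_uK(u,v)\,b_-(v)\,dv .
\label{eq:bplus}
\end{equation}

\section{Upper bound on the conversion}\label{app:C}

We estimate the last integral in Eq.~(\ref{eq:bplus}) uniformly in $\delta$. Fix $u$, and translate time so that $u=0$. By Eq.~(\ref{eq:gamma}), the flux of C-energy through any null ray is at most $E$. Along the spacelike rays from the origin the same equation gives
\begin{equation}
\int_0^\infty({\cal B}^2+\mu{\cal A}^2)(-s,\mu s)\,ds\le E\qquad(\mu>0).
\label{eq:flux}
\end{equation}

For a point $w=v/2+iy$ of the contour, put $\sigma=|v|+2y$, so that $2|w|\le\sigma\le2\sqrt2|w|$. Since Eq.~(\ref{eq:lax}) is compatible, $\Psi_-^{-1}\Psi_+$ can be computed by transport along any path. We go along $\scri^-$ from $v$ to $0$, and then along the null polygon
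\begin{equation}
(-\infty,0)\to(-\sigma,0)\to(-\sigma,\sigma)\to(0,\sigma)\to(0,\infty).
\end{equation}

Let $h(\sigma)$ be the rotation of $\mathfrak p$ to which $R_{\pp}$ reduces if only $Q$ is kept along this path. It depends on $v$ and $w$ only through $\sigma$, and $h(\infty)=1$ by Eq.~(\ref{eq:falloff}). As $\sigma$ varies, the polygon sweeps once over the region spacelike to the origin. The curvature of $Q$ is $-[P_u,P_v]$. By Eq.~(\ref{eq:flux}), the total variation of $h$ is thus at most a constant times
\begin{equation}
\iint|P_u||P_v|=\int_0^\infty\frac{d\mu}{1+\mu}\int_0^\infty({\cal AB})(-s,\mu s)\,ds
\le\int_0^\infty\frac{E\,d\mu}{2\sqrt\mu\,(1+\mu)}=\frac\pi2E .
\label{eq:BV}
\end{equation}

For a spectral parameter $w'$ in the upper half-plane, let $\ell(w')$ be the integral along the same path of the norm of the $\mathfrak p$ part of the connection. We expand the ordered exponential in this part. For $Z'\in\mathfrak p$, the map $\ad Z'$ exchanges $\mathfrak k$ and $\mathfrak p$ and has norm at most $2|Z'|$. Hence
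\begin{equation}
|R_{\pp}(w')-h|\le\cosh2\ell-1\le2\ell^2e^{2\ell},\qquad |R_{\kp}(w')|\le\sinh 2\ell\le2\ell e^{2\ell}.
\label{eq:dyson}
\end{equation}

Close to the real axis $\ell$ is not controlled by the energy, but its average is. Consider the disc $|w'-w|<|w|/2$. It can meet the real axis only between $0$ and $v$, where both $R_{\pp}-h$ and $R_{\kp}$ continue analytically by Schwarz reflection. We put $\ell(\bar w')=\ell(w')$. The logarithm of the norm of an analytic matrix function is subharmonic. By the mean value inequality and the concavity of the logarithm, the outer bounds in Eq.~(\ref{eq:dyson}) hold at the center $w$ with $\ell$ replaced by its average $\bar\ell$ over the disc.

On the disc $|w'|\le3\sigma/4$, and the average of $|w'-s|^{-1/2}$ is at most $C\sigma^{-1/2}$ for every real $s$. Inserting $\lambda^{\pm1}$ on the five pieces of the path, we find $\bar\ell\le Cm(\sigma)$, where
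\begin{align}
m(\sigma)={}&\frac1{\sqrt\sigma}\int_0^\sigma\bigl[\,|a_-(s)|+|a_-(-s)|+{\cal A}(-\sigma,s)+{\cal B}(-s,\sigma)\bigr]ds\nonumber\\
&+\sqrt\sigma\int_\sigma^\infty\bigl[{\cal B}(-s,0)+{\cal A}(0,s)\bigr]\frac{ds}s .
\end{align}
This function satisfies
\begin{equation}
m(\sigma)\le C\sqrt E,\qquad \int_0^\infty m(\sigma)^2\frac{d\sigma}\sigma\le CE .
\label{eq:m}
\end{equation}
The first bound is the Cauchy-Schwarz inequality on each null ray. For the second, put $s=\mu\sigma$. By the flux bounds, each term in square brackets has norm at most $\sqrt{E/\mu}$ in $L^2(d\sigma)$. Minkowski's inequality then leaves the finite integrals $\int_0^1\mu^{-1/2}d\mu$ and $\int_1^\infty\mu^{-3/2}d\mu$. On the contour we thus have
\begin{equation}
|R_{\pp}-h(\sigma)|\le C\Omega\,m(\sigma)^2,\qquad |R_{\kp}|\le C\Omega\,m(\sigma),\qquad \Omega=e^{C\sqrt E}.
\label{eq:Omega}
\end{equation}

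We now split Eq.~(\ref{eq:dK}) into the terms containing $h-1$, $R_{\pp}-h$ and $R_{\kp}$. With $y=|v|x/2$, the first is
\[
\frac1v\int_0^\infty\bigl[h\bigl(|v|(1+x)\bigr)-1\bigr]\frac{dx}{(1+x^2)^{3/2}} .
\]
The factor multiplying $1/v$ is a function of $|v|$ that vanishes at infinity and, by Eq.~(\ref{eq:BV}), has total variation at most $CE$. After an integration by parts in $|v|$, its contribution to Eq.~(\ref{eq:bplus}) is at most $CE\,H^*b_-(0)$. Here $H^*b(u)=\sup_\delta|\int_{|v-u|>\delta}b(v)\,dv/(u-v)|$ is the maximal Hilbert transform.

For the other two terms put $\bar b(\sigma)=\sigma^{-1}\int_{|v|<\sigma}|b_-|\,dv$. Exchanging the integrations over $v$ and $\sigma$, we bound their contributions by
\begin{align*}
C\Omega\int_0^\infty m^2\,\bar b\,\frac{d\sigma}\sigma&\le C\Omega E\,Mb_-(0),\\
C\Omega\,|a_+(0)|\int_0^\infty m\,\bar b\,\frac{d\sigma}{\sqrt\sigma}&\le C\Omega\sqrt E\,|a_+(0)|\,\|b_-\| ,
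\end{align*}
where $M$ is the Hardy-Littlewood maximal operator. We have used Eq.~(\ref{eq:m}), and in the second line also Hardy's inequality $\|\bar b\|\le C\|b_-\|$.

These estimates hold at every $u$ with the same constants. The operators $H^*$ and $M$ are bounded on $L^2(\mathbb R)$~\cite{Stein}, and $\|a_+\|=\sqrt E$. Therefore
\begin{equation}
\|b_+-Hb_-\|\le CE\,\Omega\,\|b_-\| .
\label{eq:final}
\end{equation}
This is the first inequality of Eq.~(\ref{eq:II}). The second follows from it and from its time reverse.

\section{Maximal amplification by Einstein-Rosen waves}\label{app:D}

Let $\psi=\tau$ be a regular Einstein-Rosen wave with amplitudes $n_\pm$, and define $Y_\pm$ by Eq.~(\ref{eq:Ypm}). A test Maxwell field solves the linearized Ernst equations. Linearizing Eqs.~(\ref{eq:lax})--(\ref{eq:T}) shows that its amplitudes $b_\pm$ satisfy Eq.~(\ref{eq:id}). The matrices $a_\pm$ are now multiples of one unit vector $Z_0\in\mathfrak p$, and $(\ad Z_0)^2=1$ on the electromagnetic directions. On those directions
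\begin{equation}
R_{\pp}=\cosh W,\qquad |R_{\kp}|=|\sinh W|,\qquad h=1,\qquad W=Y_+(w;u)-Y_-(w;v).
\end{equation}
Since $|W|\le\ell$, the averaging in Appendix~\ref{app:C} gives $|W|\le Cm$ on the contour. Also $|\cosh W-1|\le|W|^2e^{|\re W|}$ and $|\sinh W|\le|W|e^{|\re W|}$. Hence Eqs.~(\ref{eq:Omega}) and~(\ref{eq:final}) hold with $\Omega=\exp\sup|\re W|$, where the supremum is over all $u$, $v$ and all $w$ on the line~(\ref{eq:line}).

{\it Upper bound.} Translate time so that $v=-u$ and $w=iy$. Then
\begin{equation}
\re W=\int_u^\infty[n_+(s)-n_-(-s)]\,\re(s-iy)^{-1/2}\,ds .
\end{equation}
By Eq.~(\ref{eq:T}), the integral over the whole line is zero. For $u\le0$ we may therefore integrate over $s<u$ instead. As $\int_{-\infty}^0[\re(s-iy)^{-1/2}]^2ds=\frac12\ln2$, we get
\begin{equation}
|\re W|\le\sqrt{2\ln2}\,\sqrt E\qquad(u\le v).
\label{eq:ln2}
\end{equation}
For $u>0$, the function $\sqrt s\,\re(s-iy)^{-1/2}$ is positive and increases to one. So $\re W$ is an average of the values $W(0;\mu,-\mu)$ with $\mu\ge u$. Since $E$ is invariant under dilations, it suffices to bound $W(0;1,-1)$.

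Let $f(t)=\tau(t,0)$. Letting $w\to t$ in $dY=\lambda\,\partial_u\tau\,du+\lambda^{-1}\partial_v\tau\,dv$, along the two null rays through the axis point, gives the Abel transforms $f(t)=Y_-(t;t)=Y_+(t;t)$. From these, Plancherel's theorem, and $\int_1^sdt/[t\sqrt{(t-1)(s-t)}]=\pi/\sqrt s$, we obtain
\begin{equation}
E=\frac1{2\pi^2}\int|k|\,|\hat f(k)|^2dk,\qquad
W(0;1,-1)=\int_1^\infty\frac{f(t)-f(-t)}{\pi t\sqrt{t-1}}\,dt ,
\label{eq:functional}
\end{equation}
where $\hat f(k)=\int fe^{-ikt}dt$. The second expression is $\int f\,d\varrho$ for a charge distribution $\varrho$ of total charge zero. By the Cauchy-Schwarz inequality, the best constant in $|W(0;1,-1)|\le\kappa\sqrt E$ is given by its logarithmic energy,
\[
\kappa^2=\frac12\int\frac{|\hat\varrho(k)|^2}{|k|}\,dk=-\iint\ln|t-t'|\,d\varrho(t)\,d\varrho(t').
\]
With $|t|=1/\cos^2\theta$ this becomes
\begin{equation}
\kappa^2=\frac8{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\ln\frac{\cos^2\theta+\cos^2\theta'}{|\cos^2\theta-\cos^2\theta'|}\,d\theta\,d\theta'
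=\frac8\pi\int_0^{\pi/2}\operatorname{arsinh}(\cos\theta)\,d\theta=\frac{8G}\pi .
\end{equation}
Since $8G/\pi>2\ln2$, we conclude that $\Lambda_{\rm ER}(E)\le(1+CEe^{\kappa\sqrt E})^2$.

{\it Density of the incident waves.} For the lower bound we need enough exact solutions. Take a seed~(\ref{eq:seed}), and multiply all the $d_j$ in Eq.~(\ref{eq:sol}) by a small real $\delta$. Then $A_z=\delta e^\tau\sum_j\zeta_j+O(\delta^2)$. By Eq.~(\ref{eq:local}), the first order term is a regular test field, and $a_\pm^{\rm em}=\delta b_\pm+O(\delta^2)$ in $L^2$, with
\begin{equation}
b_-(v)=\partial_v\sum_j\frac{\varepsilon_jd_j\,e^{-\varepsilon_jY_-(w_j;v)}}{\sqrt{w_j-v}} .
\label{eq:inputs}
\end{equation}
We claim that these functions are dense in the real space $L^2(\mathbb R)$. By continuity in the $w_j$ their closure is a linear subspace. Suppose that a real $\beta\in L^2$ is orthogonal to it. Combining the two signs $\varepsilon_j$, we have for every real $v_0$ and $\im w>0$
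\[
\int\beta(v)\,\partial_v\frac{\cosh[Y_-(w;v)-Y_-(w;v_0)]}{\sqrt{w-v}}\,dv=0 .
\]
Call $J_<(w)$ and $J_>(w)$ the parts of this integral over $v<v_0$ and $v>v_0$. The function $J_<$ is real for $w>v_0$ and is $O(|w-v_0|^{-1})$ for $\re w\ge v_0$. The function $J_>$ is imaginary for $w<v_0$ and obeys the same bound for $\re w\le v_0$. So $\sqrt{w-v_0}\,J_<=-\sqrt{w-v_0}\,J_>$ extends by reflection to $\mathbb C\setminus\{v_0\}$ and is $O(|w-v_0|^{-1/2})$. By Liouville's theorem it vanishes. Differentiating $J_<(i)=0$ with respect to $v_0$, we find almost everywhere
\[
|\beta(v_0)|\le{\rm const}\cdot\jb{v_0}^{-1/2}\int_{-\infty}^{v_0}|\beta(v)|\jb v^{-3/2}dv .
\]
Gronwall's inequality gives $\beta=0$, which proves the claim. The special case $\tau=0$ shows that the seeds~(\ref{eq:seed}) themselves are dense in the energy norm.

{\it Lower bound.} The functional~(\ref{eq:functional}) depends only on the odd part of $f$. We can therefore choose a seed of unit energy, odd in $t$, for which $W(0;1,-1)=\kappa'>\sqrt{2\ln2}$ is as close to $\kappa$ as we wish. Multiply this seed by $\sqrt E$ and let $E\to\infty$. Implied constants may now depend on the chosen seed. In particular $n_\pm=O(\sqrt E)$ and $W=O(\sqrt E\,\jb w^{-1/2})$.

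For an odd seed $n_-(-s)=-n_+(s)$, so $W(iy;1,-1)$ is real. The integrand of Eq.~(\ref{eq:K}) is then nonnegative, and a neighborhood of $y=0$ gives
\begin{equation}
K(1,-1)=\int_0^\infty\frac{\cosh W-1}{\sqrt{1+y^2}}\,dy\ge e^{(\kappa'-o(1))\sqrt E}.
\end{equation}
By Eq.~(\ref{eq:ln2}), $K(-2,-1)=O(Ee^{\sqrt{2\ln2}\sqrt E})$ is negligible in comparison.

Let ${\cal K}(v)$ be the bracket in Eq.~(\ref{eq:inv}) for $u_1=-2$ and $u_2=1$. By Eq.~(\ref{eq:K}) it has only logarithmic singularities and decays as $1/|v|$, so it belongs to $L^2$. We have just shown that $|{\cal K}(-1)|\ge e^{(\kappa'-o(1))\sqrt E}$. The analogue of Eq.~(\ref{eq:dK}) for $\partial_vK$ gives ${\cal K}'(v)=O(Ee^{\kappa\sqrt E})$ for $|v+1|\le1/2$. Hence $|{\cal K}|\ge|{\cal K}(-1)|/2$ on an interval of length at least $e^{-(\kappa-\kappa'+o(1))\sqrt E}$, and
\[
\|{\cal K}\|^2\ge e^{(3\kappa'-\kappa-o(1))\sqrt E}.
\]

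By density there is an incident wave~(\ref{eq:inputs}) with $|\int{\cal K}b_-dv|>\frac12\|{\cal K}\|\,\|b_-\|$. Equation~(\ref{eq:inv}) bounds the left side by $\pi\sqrt3\,\|b_+\|$. Therefore
\begin{equation}
\frac{\|b_+\|^2}{\|b_-\|^2}\ge\frac{\|{\cal K}\|^2}{12\pi^2}\ge e^{(3\kappa'-\kappa-o(1))\sqrt E}.
\end{equation}
This ratio is a lower bound for $\Lambda_{\rm ER}(E)$. It is also a lower bound for $\Lambda(E+1)$, because it is the limit as $\delta\to0$ of $\gamma^+_{\rm em}/\gamma^-_{\rm em}$ for exact solutions whose C-energy tends to $E$. Letting $\kappa'\to\kappa$ gives the exponent $2\kappa=\sqrt{32G/\pi}$, which completes the derivation of Eq.~(\ref{eq:III}).

\end{document}
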